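\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title{Linear sets on a projective line and a Weil bound\\ independent of the extension degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lang--Weil estimate whose error constant does not depend on the dimension, for the equations that govern linear sets on $\PG(1,q^n)$. An $\F_q$-valued polynomial on $\F_{q^n}$ of degree at most $d$ in each of $x,x^q,\ldots,x^{q^{n-1}}$ has $\nu q^{n-1}+O_d(q^{n-3/2})$ zeros, where $\nu$ counts its absolutely irreducible factors defined over $\F_q$. We deduce an equidistribution theorem for linear sets of rank $n$, and Mullin's conjecture on Peisert graphs in all but finitely many characteristics. We also obtain a necessary and sufficient condition for two linear sets of rank $n$ to be disjoint, valid for every odd prime $n$ once $q$ exceeds an absolute constant.

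A.M.S. CLASSIFICATION: 51E20, 11G25, 11T06, 12K10
\end{abstract}

\section{Introduction and motivation}

Given an $n$-dimensional $\F_q$-subspace $U$ of $\F_{q^n}^2$, the points spanned by its nonzero vectors form a \emph{linear set} $L_U$ of rank $n$ on $\PG(1,q^n)$. Lavrauw and Zanella \cite{LZ} showed that $L_U$ is cut out on a line of $\PG(n-1,q^n)$ by the extended hyperplanes of a subgeometry $\PG(n-1,q)$. A point lies on such a hyperplane exactly when its $n$ conjugates are dependent. So $L_U$ is the zero set of a determinant of degree one in each of $\lambda,\lambda^q,\ldots,\lambda^{q^{n-1}}$. Asking whether $L_U$ meets another linear set, or a multiplicative coset, leads to polynomials of the same kind: the degree in each conjugate is bounded, but the total degree $D$ grows with $n$. The estimates of Lang and Weil \cite{LW} and of Cafure and Matera \cite{CM} have an error term of size at least about $D^2q^{n-3/2}$, so they say nothing when $q$ is fixed and $n$ is large. We remove this dependence on $n$.

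Section \ref{sec:prelim} contains the notation and three lemmas on linear sets. In Section \ref{sec:weil} we prove the main result (Theorem \ref{thm:weil}), with a consequence for semifields. In Section \ref{sec:distr} we show that a linear set of rank $n$ meets the image of a tame rational function as a random set of its size would, with monomials as the only exceptions (Theorem \ref{thm:distr}). Section \ref{sec:disjoint} characterizes the disjoint pairs of linear sets of rank $n$ for $n$ prime (Theorem \ref{thm:disjoint}).

This work is motivated by the many results in the area that require $q$ to be large in terms of $n$. Examples are the bound $q\ge 4n^2-8n+2$ for semifield flocks \cite{BBL}, Menichetti's approach to semifields of prime dimension \cite{Me} (see also \cite{NZ}), and the theorem of Asgarli and Yip \cite{AY}, which gives Mullin's conjecture \cite{Mu} over $\F_{p^{2h}}$ when $p$ exceeds a constant multiple of $h^2$. The intersection problem for linear sets on a line was studied in \cite{LV}, for polynomials of special shapes in \cite{ZZ}, and for $n=3$ in \cite{BHJ}. Disjoint pairs of rank $n$ correspond to the semifields of BEL-rank at most two \cite{LS,SV}.

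The Hodge index theorem is used below as in the proof of the Riemann hypothesis for curves by Mattuck, Tate and Grothendieck \cite{Gr}, and in Mumford's inequality for pairs of sections \cite{Mum}. Counting points on partial graphs of Frobenius is the theme of \cite{Hr}, where the constants depend on the dimension. Uniqueness of base-$q$ digits is a classical device, used recently for blocking sets in \cite{Sz}. The new step is to count the zeros as the coincidences of two sections of one family of plane curves, whose degree is bounded independently of $n$.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be the characteristic of $\F_q$ and $k$ its algebraic closure. Indices are read in $\Z_n$. We write $\Nm$ and $\Tr$ for the norm and trace of $\F_{q^n}/\F_q$, and $\hat a=(a,a^q,\ldots,a^{q^{n-1}})$ for $a\in\F_{q^n}$.

Let $\sigma$ be the automorphism of $k[x_0,\ldots,x_{n-1}]$ that raises coefficients to the $q$-th power and sends $x_i$ to $x_{i+1}$. For a vector $y$ over an extension of $k$ put $\varphi(y)=(y_{n-1}^q,y_0^q,\ldots,y_{n-2}^q)$. Then
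\begin{equation}\label{e:frob}
(\sigma F)(\varphi(y))=F(y)^q ,
\end{equation}
and the fixed points of $\varphi$ are the vectors $\hat a$. A polynomial $P$ is \emph{invariant} if $\sigma P=P$. It is \emph{stable} if $\sigma P$ is proportional to $P$, and it then has an invariant scalar multiple. A \emph{rational zero} of $P$ is an $a\in\F_{q^n}$ with $P(\hat a)=0$. A basis of $\F_{q^n}$ over $\F_q$ gives a linear change of variables which turns the invariant polynomials into the polynomials over $\F_q$, and $\varphi$ into the usual Frobenius map. Irreducible means irreducible over $k$, unless another field is named.

We identify $\langle(1,\lambda)\rangle\in\PG(1,q^n)$ with $\lambda$, and $\langle(0,1)\rangle$ with $\infty$. Let $U\subset\F_{q^n}^2$ have dimension $n$ over $\F_q$. The \emph{weight} of a point is the dimension of its intersection with $U$. We call $U$ \emph{strict} if it is not a vector space over a subfield of $\F_{q^n}$ larger than $\F_q$. We call $U$ \emph{monomial with respect to} two points if, in some coordinates in which these points are $0$ and $\infty$, we have $U=\{(x,cx^{q^s}):x\in\F_{q^n}\}$ with $c\neq0$.

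Let $\alpha,\beta$ be the coordinate functions on $U$, and let $\alpha_i,\beta_i$ be the linear forms on $U\otimes k$ that extend $\alpha^{q^i},\beta^{q^i}$. Put
\[
V_i=\langle\alpha_i,\beta_i\rangle,\qquad G_U(\lambda_0,\ldots,\lambda_{n-1})=\det(\lambda_i\alpha_i-\beta_i)_{i\in\Z_n}.
\]
We also regard $G_U$ as a form of degree one on each factor of $(\P^1)^n$. Up to a scalar it does not depend on the coordinates, and its rational zeros are the points of $L_U$. When $\infty\notin L_U$, which can always be arranged, $U=\{(x,f(x))\}$ with $f=\sum a_jx^{q^j}$. We then take $\alpha_i=x_i$ as coordinates on $U\otimes k$, so that $\beta_i=(Ax)_i$, where $A=(a_{j-i}^{q^i})$ is the Dickson matrix of $f$. With this normalization
\[
G_U=\det(\diag(\lambda)-A),
\]
as in \cite{Za}. For $T\subset\Z_n$ put
\[
r(T)=\dim\sum_{i\in T}V_i-|T|=\operatorname{rank}A[T,\Z_n\setminus T].
\]
This function is submodular and invariant under translation. If $U$ is strict, the $j$ with $a_j\ne0$ generate $\Z_n$, so $r(T)\geq1$ for every nonempty proper subset $T$. Finally, $\lambda(x)$ denotes the point with coordinates $\lambda_i(x)=\beta_i(x)/\alpha_i(x)$.

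\begin{lemma}\label{lem:rado}
Let $\Pi$ be a subspace of $U\otimes k$ and $S\subset\Z_n$. If $\dim\sum_{i\in T}V_i|_\Pi\ge|T|+1$ for every nonempty $T\subset S$, then the functions $\lambda_i$, $i\in S$, are algebraically independent on $\Pi$.
\end{lemma}
\begin{proof}
For $j\in S$, the spaces $V_i|_\Pi$ ($i\in S$) together with a second copy of $V_j|_\Pi$ satisfy Rado's condition for an independent transversal \cite{Ra}. So for general $c_i\in k$, the common kernel in $\Pi$ of the forms $c_i\alpha_i-\beta_i$ ($i\in S$) is not annihilated by $V_j$. Hence it contains a vector $x$ annihilated by none of these $V_j$, and $\lambda_i(x)=c_i$ for all $i\in S$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $U$ is strict and $n\geq2$, then $G_U$ is irreducible and $x\mapsto\lambda(x)$ is a birational map from $\P^{n-1}$ to the hypersurface $G_U=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rado} any $n-1$ of the $\lambda_i$ are independent. So the image is dense in an irreducible hypersurface whose equation involves every variable. This equation divides $G_U$, hence equals it. Since $G_U$ is reduced, $\diag(\lambda)-A$ has corank one at a general point of the hypersurface, and its cofactors give the inverse map.
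\end{proof}

\begin{lemma}\label{lem:pair}
Let $U$ be strict, $n\ge3$, $i\neq j$ and $V_i\cap V_j\ne0$. Then $V_i\cap V_j$ is spanned by the extension of $\rho^{q^i}$, and also by that of $\rho'^{q^j}$, where $\rho,\rho'$ are $\F_{q^n}$-linear forms vanishing at points $R,R'$ of $\PG(1,q^n)$. If $R\neq R'$, then $U$ is monomial with respect to $R,R'$. If $R=R'$, then $R$ has weight at least $n-\gcd(i-j,n)$, and at most one point arises in this way as $i,j$ vary.
\end{lemma}
\begin{proof}
As $r(\{i,j\})\ge1$, the intersection has dimension one. It is defined over $\F_{q^n}$, which gives $\rho$ and $\rho'$, with $\rho'=c\rho^{q^{i-j}}$ on $U$. If $R\ne R'$, take $\rho,\rho'$ as coordinates. If $R=R'$, then $\rho(U)$ lies in a multiple of $\F_{q^g}$, where $g=\gcd(i-j,n)\le n/2$. Two such points would force $U$ to be a product of two multiples of $\F_{q^{n/2}}$, which is not strict.
\end{proof}

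\section{A Weil bound independent of the extension degree}\label{sec:weil}

\begin{theorem}\label{thm:weil}
For each $d\geq1$ there is a constant $c_d$ with the following property, for all $q$ and all $n$. Let $P\ne0$ be an invariant polynomial of degree at most $d$ in each of $x_0,\ldots,x_{n-1}$. Let $N$ be the number of its rational zeros, and $\nu$ the number of its distinct stable irreducible factors. Then
\[
|N-\nu q^{n-1}|\le c_d\,q^{n-3/2}.
\]
\end{theorem}

\begin{proof}
All implied constants depend on $d$ only. We use two observations.

(i) If $R\in k[x_0,\ldots,x_{m-1}]$ is nonzero and has degree at most $D<q$ in each variable, then $R(t,t^q,\ldots,t^{q^{m-1}})$ is nonzero and has degree at most $2Dq^{m-1}$.

(ii) Fix a first-order formula $\Theta(c_1,\ldots,c_l)$ in the language of rings. Let the $c_j\in k[x_0,\ldots,x_{m-1}]$ have degree at most $d$ in each variable. If $q$ is large in terms of $\Theta$ and $d$, then $\Theta$ holds for the $c_j$ over the algebraic closure of $k(x_0,\ldots,x_{m-1})$ if and only if it holds for the $c_j(t,t^q,\ldots)$ over the algebraic closure of $k(t)$. Indeed, by elimination of quantifiers $\Theta$ is equivalent, in all algebraically closed fields, to a Boolean combination of finitely many equations over $\Z$, and (i) applies to these. The bound on $q$ does not depend on $m$.

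\medskip
\noindent{\bf A. Reduction.}
The product of a $\sigma$-orbit of irreducible factors involves every variable, so there are at most $d$ orbits. As $N\le q^n$, we may assume that $q$ is large in terms of $d$. The case $n=1$ is trivial. Two non-proportional irreducible factors have $O(q^{n-2})$ common rational zeros: eliminate $x_{n-1}$ and apply (i) with $D=2d^2$. By (\ref{e:frob}), the factors in one orbit have the same rational zeros. So each orbit of non-stable factors contributes $O(q^{n-2})$, and so does each overlap of two stable factors.

We may therefore assume that $P$ is irreducible, of degree exactly $d$ in each variable, and prove that $N=q^{n-1}+O(q^{n-3/2})$. For $n\le d+2$ this is the theorem of Lang and Weil \cite{LW}, so let $n\ge d+3$. Since $P$ is not a $p$-th power, one of the derivatives $\partial P/\partial x_i$ is nonzero, and by invariance all are.

\medskip
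\noindent{\bf B. Generic slices.}
Let $\mathcal X$ be the hypersurface $P=0$ and $K$ its function field. For an interval $I\subset\Z_n$ of size $w\ge1$, an \emph{$I$-slice} of $\mathcal X$ is obtained by giving values to the variables outside $I$. Put $E_I=k(x_j:j\notin I)\subset K$, and let $K_I$ be the algebraic closure of $E_I$ in $K$. The extension $K/E_I$ is separable, so $K_I/E_I$ is separable and $K/K_I$ is regular.

The generic $I$-slice is therefore reduced. Its geometric components correspond to the $E_I$-embeddings of $K_I$ into an algebraic closure, and inclusions between components of different slices correspond to restrictions of embeddings. The number $m_w=[K_I:E_I]$ of components depends only on $w$. As the components are conjugate, each has degree $d/m_w$ in each free variable. We have $m_1=d$ and $m_n=1$, and $m_{w+1}$ divides $m_w$.

Let $w\le n-2$, let $a,b$ be the two neighbours of $I$, and put $I^-=I\cup\{a\}$, $I^+=I\cup\{b\}$, $I^\pm=I\cup\{a,b\}$. The fields $K_{I^-}$ and $K_{I^+}$ are regular over $K_{I^\pm}$. They are free over it, because $x_a,x_b$ are algebraically independent over $E_{I^\pm}$. So they are linearly disjoint over $K_{I^\pm}$ \cite[Chapter VIII, \S4]{La}, and their compositum, which lies in $K_I$, has degree $m_{w+1}^2/m_{w+2}$ over $E_I$. Hence $r_w=m_wm_{w+2}/m_{w+1}^2$ is a positive integer, and the following holds for generic slices.
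\begin{itemize}
\item[$(*)$] If a component of the $I^-$-slice and a component of the $I^+$-slice lie in the same component of the $I^\pm$-slice, then exactly $r_w$ components of the $I$-slice lie in both.
\end{itemize}
Since $r_w\ge1$, the integers $m_w/m_{w+1}$ are non-increasing. Their product is $d<2^d$, so $m_w=1$ for $w\ge d$.

\medskip
\noindent{\bf C. Frobenius slices.}
Let $\Omega$ be an algebraic closure of $k(t)$. For $1\le w\le d+2$ let
\[
\mathcal X_w=\{y\in\mathcal X(\Omega): y_j=t^{q^j}\ \text{for}\ 0\le j\le n-w-1\},
\]
and let $\cC_w$ be its set of components. The bijection $\varphi$ of $\Omega^n$ maps $\mathcal X_w$, component by component, onto the slice given by $y_j=t^{q^j}$ for $1\le j\le n-w$. For $w\le d$ and $I=[n-w,n-1]$, the sets
\[
\mathcal X_w,\qquad \mathcal X_{w+1},\qquad \varphi(\mathcal X_{w+1}),\qquad\varphi(\mathcal X_{w+2})
\]
are slices of types $I$, $I^-$, $I^+$ and $I^\pm$. What was proved in B about four such slices (reducedness, numbers and degrees of components, unique inclusions, and $(*)$) is a first-order statement about $x_a$, $x_b$ and the coefficients of $P$ as a polynomial in the $w+2$ variables of $I^\pm$. Only finitely many such statements occur for given $d$. By (ii) they hold for the four slices above.

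Define $\pi,\pi':\cC_w\to\cC_{w+1}$ by $C\subset\pi C$ and $C\subset\varphi(\pi'C)$. Let $e_w$ be the number of $C\in\cC_w$ with $\pi C=\pi'C$. For $C'\in\cC_{w+1}$ we have $C'\subset\varphi(\pi'C')$ and $\varphi(C')\subset\varphi(\pi C')$. So $C'$ and $\varphi(C')$ lie in the same component of $\varphi(\mathcal X_{w+2})$ exactly when $\pi C'=\pi'C'$. By $(*)$, $e_w=r_we_{w+1}$. As $e_{d+1}=1$, the product telescopes:
\[
e_1=r_1\cdots r_d=d/m_2=:\delta .
\]

To make this explicit, put
\[
\Psi(Y)=P(t,t^q,\ldots,t^{q^{n-2}},Y),\qquad \Phi(X,Y)=P(X,t^q,\ldots,t^{q^{n-2}},Y).
\]
The slice $\varphi(\mathcal X_2)$ is the plane curve $\Phi=0$, and its components have bidegree $(\delta,\delta)$. The polynomial $\Psi$ has $d$ distinct roots $\eta$, which give the points $y$ of $\mathcal X_1$. In the plane, $y$ and $\varphi(y)$ are the points
\[
s_1=(t,\eta),\qquad s_2=(\eta^q,t^{q^{n-1}})
\]
of $\Phi=0$. Both are smooth, since $\partial_Y\Phi(s_1)\ne0$ and $\partial_X\Phi(s_2)=\partial_Y\Phi(s_1)^q$ by (\ref{e:frob}). They lie on $\varphi(\pi'y)$ and $\varphi(\pi y)$ respectively. So \emph{for exactly $\delta$ of the roots $\eta$, the points $s_1$ and $s_2$ lie on the same component.}

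\medskip
\noindent{\bf D. Rational zeros as coincidences.}
Put $h=q^{n-2}$. The coefficients of $\Psi$ and $\Phi$ have degree at most $2dh$ in $t$. Call a value of $t$ \emph{bad} if it is $\infty$, or a zero of the leading coefficient or of the discriminant of $\Psi$. There are $O(h)$ bad values.

To each irreducible factor of $\Psi$ over $k(t)$ associate the smooth projective curve $\Gamma$ with function field $k(t,\eta)$, and let $d_\Gamma\leq d$ be the degree of that factor. On $\Gamma$ the function $t$ is separable of degree $d_\Gamma$, and $\eta$ has degree at most $2dh$. Call a point of $\Gamma$ \emph{good} if its value of $t$ is not bad. At a good point $t$ is unramified, $\eta$ is regular and $\partial_Y\Phi(s_1)\ne0$. Let $N_\Gamma$ be the number of good points at which $s_1=s_2$. This equation says that $t\in\F_{q^n}$ and $\eta=t^{q^{n-1}}$, so
\[
N=\sum_\Gamma N_\Gamma+O(h).
\]

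Write $\Phi=\Phi_1\Phi_2$, where $\Phi_1$ is the irreducible factor over $k(\Gamma)$ that vanishes at $s_1$. As $s_1$ is a smooth point defined over $k(\Gamma)$, the factor $\Phi_1$ is absolutely irreducible, of bidegree $(\delta,\delta)$. At a given good point, Gauss's lemma lets us scale $\Phi_1,\Phi_2$ to have regular coefficients. Then $\partial_Y\Phi(s_1)=\Phi_2(s_1)\,\partial_Y\Phi_1(s_1)$ shows that
\begin{equation}\label{e:units}
\Phi_2(s_1)\ \text{ and }\ \partial_Y\Phi_1(s_1)\ \text{ do not vanish at that point.}
\end{equation}
If $\Phi_1(s_2)\ne0$, then $\Phi_2(s_2)=0$ identically, and (\ref{e:units}) gives $N_\Gamma=0$. By C, the remaining curves satisfy $\sum d_\Gamma=\delta$. So it suffices to prove that
\begin{equation}\label{e:goal}
N_\Gamma=d_\Gamma q^{n-1}/\delta+O(q^{n-3/2})\qquad\text{when }\Phi_1(s_2)=0 .
\end{equation}

\noindent{\bf E. The Hodge index theorem.}
Let $S\subset\Gamma\times\P^1\times\P^1$ be the integral surface obtained as the closure of $\Phi_1=0$. It is a divisor of class $\mathcal O(\delta,\delta)\otimes M$, where $M$ comes from $\Gamma$ and its degree is the height of the coefficient vector of $\Phi_1$. Heights are non-negative, and additive by Gauss's lemma, so $\deg M\le 2d^2h$. By adjunction $\omega_{S/\Gamma}=\mathcal O(\delta-2,\delta-2)\otimes M$.

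Let $\tilde S$ be the minimal resolution of the normalization of $S$. Then $\omega_{\tilde S/\Gamma}$ is the pull-back of $\omega_{S/\Gamma}$ minus an effective divisor lying over the singular locus of $S$. The points $s_1,s_2$ define sections $\Sigma_1,\Sigma_2$ of $\tilde S\to\Gamma$ which are not contained in that divisor. They are distinct, because $t$ is not a $q$-th power in $k(\Gamma)$. The two coordinates of $s_1$ have degrees $d_\Gamma$ and $\deg\eta$, which are $O(h)$. Those of $s_2$ have degrees $q\deg\eta$ and $d_\Gamma q^{n-1}$, which are $O(qh)$. Since $-\Sigma_i^2=\omega_{\tilde S/\Gamma}\cdot\Sigma_i$, we obtain
\[
-\Sigma_1^2\le O(h),\qquad -\Sigma_2^2\le O(qh).
\]

Let $H$ be the pull-back of $\mathcal O(1)$ under the coordinate $Y$. It has degree $\delta$ on the fibres of $\tilde S\to\Gamma$, and
\[
H^2=0,\qquad H\cdot\Sigma_1=\deg\eta,\qquad H\cdot\Sigma_2=d_\Gamma q^{n-1}.
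\]
The classes $D_i=\Sigma_i-H/\delta$ are orthogonal to a fibre, and satisfy $-D_1^2\le O(h)$ and $-D_2^2\le O(qh)$. By the Hodge index theorem the intersection form is negative semidefinite on the orthogonal complement of a fibre. The Cauchy--Schwarz inequality gives $D_1\cdot D_2=O(h\sqrt q)$, that is,
\[
\Sigma_1\cdot\Sigma_2=d_\Gamma q^{n-1}/\delta+O(q^{n-3/2}).
\]

It remains to compare $\Sigma_1\cdot\Sigma_2$ with $N_\Gamma$. Over any point of $\Gamma$, the intersection multiplicity of $\Sigma_1$ and $\Sigma_2$ is at most the order of contact of the maps $t,\eta^q:\Gamma\to\P^1$. The second map has ramification index at least $q>d$ everywhere. So this order is at most the ramification index of $t$, which is at most $d$, and is $1$ at a good point. The points that are not good therefore contribute $O(h)$. At a good point with $s_1=s_2$ the surface $S$ is smooth by (\ref{e:units}), so the two sections do meet in $\tilde S$. Hence $\Sigma_1\cdot\Sigma_2=N_\Gamma+O(h)$, which proves (\ref{e:goal}).
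\end{proof}

The exponent $n-3/2$ cannot be lowered for all $n$, as elliptic curves show for $n=2$.

\begin{cor}\label{cor:norm}
Let $n$ be prime, and let $C$ be an invariant form of degree $n$ whose only rational zero is $0$. Then $C$ is either irreducible or a scalar multiple of $\prod_{i\in\Z_n}\sigma^i\ell$, where the $\sigma^i\ell$ are independent linear forms over $\F_{q^n}$. There is a function $q_0(d)$ such that the second case holds whenever $C$ has degree at most $d$ in each variable and $q\ge q_0(d)$.
\end{cor}
\begin{proof}
By the Chevalley--Warning theorem $C$ has no non-constant invariant factor of smaller degree. So its irreducible factors are simple and form one orbit, of size $1$ or $n$. In the latter case they are linear. Their common kernel is $\varphi$-stable, hence spanned by vectors $\hat a$, hence zero. If $C$ is irreducible, then Theorem \ref{thm:weil} gives $N>1$ for $q$ large in terms of $d$.
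\end{proof}

\begin{remark}
Let $x\circ y=\sum_{j=1}^df_j(x)g_j(y)$ be a presemifield on $\F_{q^n}$, with $\F_q$-linear $f_j,g_j$. The bilinear form $\Tr(z(x\circ y))$ has matrix $\sum z^{q^i}T_i$ with $\operatorname{rank}T_i\le d$. So for $n$ prime and $q\ge q_0(d)$, its determinant is a multiple of the norm of a linearized polynomial with at most $d$ terms. Such a factorization is the starting point of \cite{Me}, where $q$ has to grow with $n$.
\end{remark}

\section{Distribution of linear sets}\label{sec:distr}

\begin{theorem}\label{thm:distr}
Let $n\ge3$ and let $U$ be strict. Let $F\in\F_{q^n}(X)$ have degree $d\geq1$ and be separable and tamely ramified (for instance, $d<p$). Then
\[
\#\{\mu\in\PG(1,q^n):F(\mu)\in L_U\}=q^{n-1}+O_d(q^{n-3/2}),
\]
unless $U$ is monomial with respect to two branch points of $F$.
\end{theorem}
\begin{proof}
Let $F_i$ be obtained from $F$ by raising its coefficients to the power $q^i$. After clearing denominators, $G_U(F_0(\mu_0),\ldots,F_{n-1}(\mu_{n-1}))$ is a stable polynomial of degree at most $d$ in each variable. By Theorem \ref{thm:weil} it suffices to show that its zero set is irreducible. This set is finite and flat over the hypersurface $G_U=0$, which is birational to $\P^{n-1}$ by Lemma \ref{lem:irr}. So we must show that the monodromy group $\cG\le\prod\cG_i$ of the induced cover of $\P^{n-1}$ is transitive, where $\cG_i$ is the geometric monodromy group of $F_i$.

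The field $k(\P^{n-1})$ is purely transcendental over $k(\lambda_i)$. So $\cG$ maps onto each $\cG_i$, and $\cG\cap\cG_i$ is normal in $\cG_i$. A branch point $b$ of $F_i$ gives a hyperplane $\lambda_i=b$ of $\P^{n-1}$, with equation in $V_i$. Call $b$ \emph{shared} if the same hyperplane arises from a branch point of some $F_j$ with $j\ne i$. If $b$ is not shared, the inertia group of $\cG$ along this hyperplane lies in $\cG_i$ and is an inertia group of $F_i$ at $b$. By Lemma \ref{lem:pair} and the hypothesis on $U$, each $F_i$ has at most one shared branch point. Therefore $\cG_i/(\cG\cap\cG_i)$ is the group of a tame cover of $\P^1$ with at most one branch point, and is trivial. Hence $\cG=\prod\cG_i$, which is transitive.
\end{proof}

Taking $F=cX^d$ gives the following equidistribution counterpart, for additive maps, of the theorem of Carlitz and McConnel \cite{Ca,Mc}.

\begin{cor}
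Let $n\geq3$, let $d$ divide $q^n-1$, and let $U$ be strict and not monomial with respect to $0,\infty$. Then every coset of the subgroup of index $d$ in $\F_{q^n}^*$ contains $q^{n-1}/d+O_d(q^{n-3/2})$ points of $L_U$.
\end{cor}

Let $Q=p^h\equiv3\pmod4$, let $\gamma$ generate $\F_{Q^2}^*$, and let $C_0=\langle\gamma^4\rangle$. In the \emph{Peisert graph} on $\F_{Q^2}$, two elements are adjacent when their difference lies in $C_0\cup\gamma C_0$. Since $\F_Q^*\subset C_0$, the subfield $\F_Q$ is a clique. Mullin \cite{Mu} conjectured that it is the only clique of size $Q$ containing $0$ and $1$. The reduction to subspaces in the next proof is that of \cite{AY}.

\begin{cor}
There is an absolute constant $p_0$ such that Mullin's conjecture holds for all $p\ge p_0$ and all $h$.
\end{cor}
\begin{proof}
Regard $\F_{Q^2}$ as the affine plane over $\F_Q$. A clique $U$ of size $Q$ determines at most $(Q+1)/2$ directions. For $p$ odd, a set of $Q$ points that contains $0$ and determines fewer than $(Q+3)/2$ directions is an $\F_p$-subspace \cite{BBBSS,Ba}. Let $\F_q$ be the largest subfield of $\F_Q$ over which $U$ is a vector space, and write $Q=q^n$. Then $n$ is odd. If $n=1$ and $1\in U$, then $U=\F_Q$.

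Suppose $n\ge3$. The map $\langle z\rangle\mapsto\langle\gamma^2z^4\rangle$ is a rational function of degree $4$ on $\PG(1,Q)$, and its two branch points are not defined over $\F_Q$. By Theorem \ref{thm:distr}, for $q\geq p\ge p_0$ its image meets $L_U$. So $U$ contains an element of $\gamma^2C_0$, a contradiction.
\end{proof}

\section{Disjointness of linear sets}\label{sec:disjoint}

Two different level sets of the function $\lambda\mapsto G_U(\hat\lambda)$ are disjoint. The aim of this section is to prove that, for prime $n$, there is no other reason for two linear sets of rank $n$ to be disjoint.

\begin{theorem}\label{thm:disjoint}
There is an absolute constant $q_0$ such that the following holds for all $q\ge q_0$ and all odd primes $n$. Let $U_1,U_2\subset\F_{q^n}^2$ have dimension $n$, and suppose that neither $L_{U_1}$ nor $L_{U_2}$ is a single point. The following statements are equivalent.
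\begin{itemize}
\item[(i)] $L_{U_1}\cap L_{U_2}=\emptyset$.
\item[(ii)] In suitable coordinates $U_1=\{(x,f(x))\}$ and $U_2=\{(x,g(x))\}$, and $G_{U_1}-G_{U_2}$ is a nonzero constant. That is, the Dickson matrices of $f$ and $g$ have the same proper principal minors and different determinants.
\end{itemize}
\end{theorem}

Call a strict $U$ \emph{special} if, in suitable coordinates, $G_U$ is proportional to $\prod\lambda_i-c$ with $c\ne0$, or to $\sum\lambda_i$. In the first case $L_U$ is of pseudoregulus type, with transversal points $0,\infty$. In the second it is a club in the sense of \cite{LZ}, with head $\infty$. The next proof follows the method of atoms \cite{Ha}.

\begin{lemma}\label{lem:special}
Let $n$ be an odd prime and $U$ strict. If $V_i\cap V_j\neq0$ for some $i\ne j$, or if $r(T)=1$ for some $T$ with $2\le|T|\le n-2$, then $U$ is special.
\end{lemma}
\begin{proof}
In the first case Lemma \ref{lem:pair} shows that $U$ is monomial or has a point of weight $n-1$. A monomial $U$ has $G_U=\prod\lambda_i-\Nm(c)$. If there is a point of weight $n-1$, then $U=\F_q\times\ker\Tr$ in suitable coordinates, and $G_U$ is proportional to $\sum\lambda_i$.

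For the second case call $T$ \emph{tight} if $r(T)=1$. Replacing $f$ by its adjoint transposes $A$, preserves $G_U$, and replaces tight sets by their complements. So we may assume that $T$ is a smallest tight set of size at least two, and that $|T|\le(n-1)/2$. If $|T|=2$ we are in the first case. Suppose $|T|\ge3$. By submodularity, if two tight sets meet and their union is not $\Z_n$, then their intersection and their union are tight. So distinct translates of $T$ share at most one element, whence $|T|(|T|-1)\le n-1$.

Take distinct $a,b,c\in T$, and put $T_1=T+a-c$ and $T_2=T+b-c$. Both contain $a+b-c$, while $T\cap T_1=\{a\}$ and $T\cap T_2=\{b\}$. The union of the three sets has size $3|T|-3\le n-1$. Hence $T_1\cup T_2$ is tight, and so is $T\cap(T_1\cup T_2)=\{a,b\}$. This contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disjoint}]
Clearly (ii) implies (i). Assume (i), and write $G_j=G_{U_j}$. Both subspaces are strict, so $G_1,G_2$ are irreducible and not proportional. For $c\in\PG(1,q^n)$ let $\Nm_c$ be the form $\prod(\lambda_i-c^{q^i})$; in affine notation $\Nm_\infty=1$.

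It suffices to show that the pencil spanned by $G_1,G_2$ contains some $\Nm_c$. Indeed, $c$ then lies in neither linear set, since otherwise the whole pencil would vanish at $\hat c$. Move $c$ to $\infty$. Then a combination of $G_1$ and $G_2$ equals $1$, and both have leading term $\prod\lambda_i$, which gives (ii).

As $q\geq3$, we can choose coordinates with $\infty$ in neither set. Let $A,B$ be the Dickson matrices of the corresponding maps $f,g$. The symbols $V_i$, $r$ and $\lambda(x)$ refer to $U_1$.

\medskip
\noindent{\bf A. Two determinants.}
Put
\[
C(z)=\det\big(A\diag(z)-\diag(z)B\big),\qquad D(x)=\det\big(\diag(x)B-\diag(Ax)\big).
\]
At rational points these are the determinants of $y\mapsto f(zy)-zg(y)$ and $y\mapsto xg(y)-f(x)y$. By (i), both are invariant forms of degree $n$ whose only rational zero is $0$. The variable $z_i$ occurs in one row and one column only, so $C$ has degree at most two in each variable. By Corollary \ref{cor:norm}, for $q\ge q_0(2)$ the set $C=0$ is a union of $n$ independent hyperplanes, permuted cyclically by $\varphi$.

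Suppose that $D$ is irreducible. At a general zero $x$ of $D$ all $x_i$ are nonzero, and the matrix defining $D$ has a one-dimensional kernel $\langle y\rangle$. The set of $i$ for which $y_i$ vanishes identically is invariant under translation, so it is empty. The vector $z=(x_i/y_i)$ satisfies $A\diag(z)y=\diag(z)By$, hence $C(z)=0$. These points $z$ are dense in an irreducible $\varphi$-stable subvariety of $C=0$ in $\P^{n-1}$. It lies in one of the $n$ hyperplanes, hence in all of them, which is impossible. By Corollary \ref{cor:norm}, the set $D=0$ is therefore a union of $n$ conjugate hyperplanes $\Pi_0,\ldots,\Pi_{n-1}$.

\medskip
\noindent{\bf B. Components of the base locus.}
The variety $Z=\{G_1=G_2=0\}\subset(\P^1)^n$ has pure dimension $n-2$. Up to sign, $D(x)$ is the form $G_2$ evaluated at the pairs $(x_i,(Ax)_i)$. So the closure $Z_j$ of $\lambda(\Pi_j)$ lies in $Z$.

The kernel of $M(x)=\diag(x)A-\diag(Ax)$ contains $x$ and every vector with the same image under $\lambda$. By Lemma \ref{lem:irr} the adjugate of $M(x)$ is $x\,\xi(x)^T$, where $\xi\neq0$ is a vector of forms of degree $n-2$. If $M(x)$ had corank at least two on one $\Pi_j$, the same would hold on all of them, and $D$ would divide $\xi$. This is impossible, so a general point $x$ of $\Pi_j$ is the only preimage of $\lambda(x)$. It follows that $Z_0,\ldots,Z_{n-1}$ are distinct components of $Z$. They are conjugate and defined over $\F_{q^n}$.

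Call $\{i,l\}$ an \emph{edge} of $Z_j$ if the other $n-2$ coordinates are algebraically independent on $Z_j$. Two curves of bidegree $(1,1)$ without a common component meet in at most two points. So each pair is an edge of at most two components, and $Z_0$ has at most $\frac2n\binom n2=n-1$ edges. The edges of $Z_0$ are the bases of a matroid of rank two, the dual of the algebraic matroid of the $\lambda_i$ on $Z_0$. So they form a complete multipartite graph, with at least two parts, on a set $S\subset\Z_n$. The minimal dependent sets of coordinates are the complements in $S$ of the parts.

\medskip
\noindent{\bf C. The case $S=\Z_n$.}
Having at most $n-1$ edges, the graph is a star. After passing to a conjugate, $Z_0$ is given by $\lambda_0=c$, with $c\in\PG(1,q^n)$, and by one irreducible equation involving all the other variables. The restrictions of $G_1$ and $G_2$ to $\lambda_0=c$ are scalar multiples of that equation. So some nonzero member $G$ of the pencil vanishes on $\lambda_0=c$, and $\sigma G$ vanishes on $\lambda_1=c^q$. If $G$ and $\sigma G$ were independent, the whole pencil would vanish at $\hat c$, contrary to (i). Hence $G$ is stable, and so it is proportional to $\Nm_c$.

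\medskip
\noindent{\bf D. The case $S\ne\Z_n$.}
Now every minimal dependent set has size at most $n-2$. Suppose that one of them, $T$, has size at least two. By Lemma \ref{lem:rado} there is a nonempty $T'\subset T$ with $\dim\sum_{i\in T'}V_i|_{\Pi_0}\le|T'|$. Such a set is itself dependent, so $T'=T$ and $r(T)=1$. If instead all minimal dependent sets are singletons, there are two of them, $\{i\}$ and $\{j\}$, and the equation of $\Pi_0$ lies in $V_i\cap V_j$. In both cases $U_1$ is special by Lemma \ref{lem:special}. Running A--C with $U_1$ and $U_2$ exchanged, we either finish the proof or find that $U_2$ is special too.

For $l\notin S$, the variety $Z_0$ is a union of lines in the direction of the $l$-th coordinate. Consider such an irreducible variety of codimension two inside a special hypersurface. Both coefficients of the form with respect to $\lambda_l$ vanish on it. For $\prod\lambda_i-c$ this forces the variety to be $\{\lambda_i=0,\ \lambda_j=\infty\}$ for some $i\ne j$. For $\sum\lambda_i$ it forces $\{\lambda_i=\lambda_j=\infty\}$. Thus $Z_0$ determines the type of both linear sets, together with their transversal points or their head. Two clubs with the same head meet. So in suitable coordinates $G_1$ and $G_2$ are proportional to $\prod\lambda_i-c_1$ and $\prod\lambda_i-c_2$ with $c_1\ne c_2$, and the pencil contains $\Nm_\infty$.
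\end{proof}

\begin{remark}
Condition (ii) holds for $f=ax^{q^s}+bx^{q^{n-s}}$ and $g=a'x^{q^s}+b'x^{q^{n-s}}$, with $0<s<n$, whenever
\[
ab^{q^s}=a'b'^{q^s}\quad\text{and}\quad\Nm(a)+\Nm(b)\ne\Nm(a')+\Nm(b').
\]
The case $b=b'=0$ gives the pairs of pseudoregulus type. In general $xg(y)-f(x)y$ is a presemifield exactly when the two linear sets are disjoint, so Theorem \ref{thm:disjoint} is also a criterion for the semifields of BEL-rank two in prime dimension. We have not listed all pairs $f,g$ satisfying (ii), nor computed the constants $c_d$, $p_0$ and $q_0$. The disjointness problem for composite $n$ is not settled here.
\end{remark}

\end{document}
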